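\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Arbitrary quotients and Lie's third theorem for elastic groups}
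\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the quotient of an elastic diffeological group $G$ by a normal subgroup $H$ is elastic, and we compute its Lie algebra. If $G$ is a Banach-Lie group, or any regular Fr\'echet-Lie group, no condition is needed: every subgroup $H$ is elastic, $\Lie(H)$ is a closed subalgebra of $\Lie(G)$, and $\Lie(G/H)\cong\Lie(G)/\Lie(H)$ whenever $H$ is normal. This fails for convenient Lie groups. We also prove that every Banach-Lie algebra is the Lie algebra of an elastic group. More generally, a convenient Lie algebra integrates to a regular elastic group if and only if its adjoint equation is smoothly solvable, and central extensions integrate whatever their periods. These results remove hypotheses from two theorems of Miyamoto.
\end{abstract}

\tableofcontents

\section{Introduction}

Finite-dimensional Lie theory places no restrictions on either Lie algebras or subgroups.

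\begin{theorem*}[Lie--Cartan; Bourbaki {\cite[III.4.5]{Bou89}}]
Every finite-dimensional Lie algebra belongs to some Lie group. Every subgroup of a finite-dimensional Lie group, closed or not, carries a canonical Lie group structure.
\end{theorem*}

The Banach theory is less tidy. Van Est and Korthagen \cite{EK64} found a Banach-Lie algebra that belongs to no Banach-Lie group, and even a closed subgroup of a Banach-Lie group need not be a Lie subgroup. Diffeological groups are closed under subgroups and quotients, and those that are \emph{elastic} in the sense of Blohmann \cite{Blo24} have Lie algebras. It is therefore natural to ask whether both halves of the theorem survive among elastic groups.

Miyamoto \cite{Miy25} gave partial answers. He proved that $\Lie(G/H)\cong\Lie(G)/\Lie(H)$ if $G$, $H$ and $G/H$ are all elastic and every iterated tangent map $T^k\iota$ of the inclusion $\iota\colon H\to G$ is an induction \cite[Theorem I]{Miy25}. He verified these hypotheses when $G$ is finite-dimensional and when $H$ is diffeologically discrete. He also integrated split central extensions of the Lie algebra of a simply connected convenient Lie group, provided the period group is diffeologically discrete \cite[Theorem III]{Miy25}. We show that for Banach-Lie groups and Banach-Lie algebras both questions have an unconditional positive answer, and we find the obstructions that appear in larger classes.

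\subsection{Summary of results}

Let $G$ be an elastic group with Lie algebra $\fk g$, and let $H$ be any subgroup. The \emph{velocity space} $\fk h$ of $H$ is the image of $T_eH\to\fk g$. It is a linear subspace, consisting of the velocities at $e$ of smooth curves in $H$. We call a subspace of $\fk g$ \emph{differentially closed} if it contains the derivative of each smooth curve that lies in it. Our first result replaces all hypotheses on $H$ and $G/H$ by one condition, which is also necessary.

\begin{maintheorem}\label{thm:I}
Let $H$ be a normal subgroup of an elastic group $G$. Then $G/H$ is elastic if and only if the velocity space $\fk h$ is differentially closed. In that case $\fk h$ is an ideal, and the natural map $\fk g/\fk h\to\Lie(G/H)$ is an isomorphism of diffeological Lie algebras.
\end{maintheorem}

One cannot replace $\fk h$ by $\Lie(H)$ in general. The map $\Lie(H)\to\Lie(G)$ can fail to be injective even when all three groups are elastic (Example \ref{ex:left}).

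Second, we show that neither difficulty occurs in the usual infinite-dimensional Lie groups. Write $\delta$ for the left logarithmic derivative. We call an elastic group \emph{regular} if every smooth map $\xi\colon U\times\R\to\fk g$, with $U$ open in a Cartesian space, equals $\delta_tF$ for some plot $F$ with $F(u,0)=e$. For Lie groups this is Milnor's regularity \cite[Section 38]{KM97}. It holds for all Banach-Lie groups and for diffeomorphism groups of compact manifolds.

\begin{maintheorem}\label{thm:II}
Let $G$ be a regular Fr\'echet-Lie group, and let $\iota\colon H\to G$ be the inclusion of an arbitrary subgroup.
\begin{enumerate}
\item[(a)] The group $H$ is elastic, every $T^k\iota$ is an induction, and $\Lie(H)$ is a closed subalgebra of $\Lie(G)$.
\item[(b)] If $H$ is normal, then $G/H$ is elastic, and $\Lie(G/H)$ is the Fr\'echet-Lie algebra $\Lie(G)/\Lie(H)$.
\end{enumerate}
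\end{maintheorem}

The theorem does not extend to regular convenient Lie groups. A convenient vector space can have a non-elastic quotient (Example \ref{ex:nonelastic}).

Third, we integrate. Call a convenient Lie algebra $\fk g$ \emph{ad-regular} if, for every smooth $\xi\colon U\times\R\to\fk g$, the problem $\partial_tB=B\circ\ad\xi$, $B|_{t=0}=1$ has a smooth solution in the invertible operators on $\fk g$ (Definition \ref{def:flow}).

\begin{maintheorem}\label{thm:III}
Let $\fk g$ be a convenient Lie algebra.
\begin{enumerate}
\item[(a)] There is a regular elastic group with Lie algebra $\fk g$ if and only if $\fk g$ is ad-regular. The group can be chosen connected, with Hausdorff D-topology, and functorially in $\fk g$. In particular, every Banach-Lie algebra is the Lie algebra of an elastic group.
\item[(b)] Let $K$ be a connected elastic group whose Lie algebra $\fk k$ is convenient. Let $q\colon\fk g\to\fk k$ be a homomorphism and a subduction, with central kernel. Then there are an elastic group $G$ with Lie algebra $\fk g$ and a homomorphism $\pi\colon G\to K$, such that $\pi$ is a subduction and $\Lie(\pi)=q$.
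\end{enumerate}
\end{maintheorem}

Part (b) needs no splitting, no simple connectivity, and no condition on periods. Some hypothesis is needed in (a), since there is a Fr\'echet-Lie algebra that belongs to no elastic group at all (Example \ref{ex:frechet}).

The groups in Theorem \ref{thm:III} are large. They generally contain non-constant curves whose velocity vanishes identically, and we do not claim that $\ker\pi$ is central. When the periods are discrete, Miyamoto's central extension is a more economical integration. However, there is a Banach-Lie algebra for which every regular integration contains such curves (Example \ref{ex:periods}). We leave two questions open: whether regularity can be dropped from Theorem \ref{thm:II}, and exactly which Lie algebras belong to non-regular elastic groups.

\subsection{Remarks on the literature}

The Lie functor on elastic groups is due to Aintablian and Blohmann \cite{AB25}. Blohmann \cite[Section 5]{Blo24} states a criterion for a group to be elastic and defers its proof. We do not use that criterion, and verify the axioms directly. Miyamoto showed that elasticity descends along Q-charts, such as quotients by discrete subgroups, and Shiobara \cite{Shi26} has since extended this descent to Riemannian structures.

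Tangent Lie algebras of arbitrary subgroups of Lie groups appear in Neeb's survey \cite{Nee06} and in work of Hubicska and Muzsnay \cite{HM18}. To our knowledge, the closedness in Theorem \ref{thm:II} has not been proved before for non-closed subgroups. Our proof uses a product formula. Trotter formulas are known under conditions such as local $\mu$-convexity \cite{Han20}. We get by with Milnor's regularity by raising the order of the formula, an idea taken from the composition methods of Suzuki \cite{Suz90} and Yoshida \cite{Yos90}. Han and Saluta \cite{HS26} recently showed that completeness of the model space does not imply regularity.

Integration by paths goes back to \'Swierczkowski \cite{Swi71}. Leslie \cite{Les03} built diffeological path groups by solving the adjoint equation, and the group in Subsection \ref{sec:paths} is a relative version of that construction. Plaisant \cite{Pla80} integrated separable Banach-Lie algebras to Q-manifolds, and Belti\c t\u a and Pelletier \cite{BP25} integrated all Banach-Lie algebras to H-groups. Both are sets with atlases, and H-groups have their own Lie functor. Wockel \cite{Woc11} and Wockel and Zhu \cite{WZ16}, building on Neeb \cite{Nee02}, avoid the period obstruction by passing to Lie 2-groups. Like them, we avoid dividing by the periods. Our new step is to keep the whole path group and coarsen its diffeology, so that the unwanted directions disappear from the tangent space.

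\subsection{Structure of the paper}

Section \ref{sec:criterion} characterizes elastic groups by their logarithmic derivatives. We apply this characterization three times: to quotients in Section \ref{sec:quotients}, to subgroups in Section \ref{sec:subgroups}, and to path groups in Section \ref{sec:integration}. Each of these sections proves one main theorem and ends with the examples that delimit it.

\section{A criterion for elasticity}\label{sec:criterion}

In Subsection \ref{sec:germs} we describe the tangent functor in terms of germs. In Subsection \ref{sec:MC} we prove the criterion. Subsets and quotients always carry the subspace and quotient diffeologies.

\subsection{Elastic spaces}\label{sec:germs}

A \emph{$k$-germ} in a diffeological space $X$ is the germ at $0$ of a plot defined on an open subset of $\R^k$. Pulling back along a smooth map that is the identity near $0$, we may always assume that a germ, or a form defined near $0$, is defined on all of $\R^k$.

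Let $S_k$ be the left Kan extension to diffeological spaces of the functor $(U\subseteq\R^n)\mapsto U\times(\R^n)^k$. It is denoted $\mathbb L\hat T_k$ in \cite{Miy25}. Unwinding the colimit, $S_kX$ is the set of classes $[f]$ of $k$-germs under the equivalence relation generated by
\begin{equation}\label{eq:move}
p\circ a\sim p\circ b,\qquad\text{where $p$ is a plot, and $a,b$ are $k$-germs in its domain with the same $1$-jet.}
\end{equation}
The plots of $S_kX$ are locally of the form $u\mapsto[F(u,\cdot)]$, for plots $F$ of $X$. The tangent functor is $T=S_1$, and $T_kX$ is the $k$-fold fiber product of $TX$ over $X$. Each element of $T^2X$ is the class $\langle f\rangle$ of the curve $s\mapsto[f(s,\cdot)]$, for some $2$-germ $f(s,t)$.

\begin{definition}[{\cite[Definition 4.1]{Blo24}}]
The space $X$ is \emph{elastic} if the following hold for all $k\geq 1$.
\begin{itemize}
\item[(E1)] Restriction to the coordinate axes is an isomorphism $S_kX\to T_kX$.
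\item[(E2)] The flip $\tau\langle f(s,t)\rangle=\langle f(t,s)\rangle$ is well defined and smooth.
\item[(E3)] The vertical lift $\lambda[\gamma]=\langle\gamma(st)\rangle$ is an induction $TX\to T^2X$.
\item[(E4)] The natural map $TT_kX\to T^2X\times_{TX}\dots\times_{TX}T^2X$ is injective.
\item[(E5)] Every $T_{k_1}\cdots T_{k_n}X$ satisfies (E1) through (E4).
\end{itemize}
\end{definition}

Elastic spaces are closed under finite products and retracts, and they form a tangent category \cite[Section 4]{Blo24}. The latter statement includes:
\begin{itemize}
\item[(K)] The map $\lambda$ is an isomorphism onto the subspace of $T^2X$ on which both projections to $TX$ give the zero vector.
\end{itemize}
Whenever we prove that a group is elastic, we check (K) too. The Lie algebra of an elastic group is $T_eG$, and $[x,y]$ is the velocity of $\Ad_{\gamma(t)}y$ at $t=0$, where $x=[\gamma]$ \cite[Section 2.1]{Miy25}. Convenient Lie groups are elastic, with their usual Lie algebras \cite[Section 4]{Miy25}.

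\begin{lemma}\label{lem:exact}
The functor $S_k$ preserves finite products. In particular, $S_kG$ is a group for each diffeological group $G$, with $[f][f']=[ff']$. Suppose that a homomorphism $\pi\colon G\to K$ is a subduction, and that $[\pi f]=[e]$. Then $[f]=[f']$ for some germ $f'$ in $\ker\pi$.
\end{lemma}

\begin{proof}
A move $p\circ a\sim p\circ b$ gives a move $(p\times f')\circ(a,1)\sim(p\times f')\circ(b,1)$. Thus $([f],[f'])\mapsto[(f,f')]$ is well defined. It is a smooth inverse to the natural map $S_k(X\times Y)\to S_kX\times S_kY$.

Let $N\leq S_kG$ be the image of $S_k(\ker\pi)$. Every germ in $K$ lifts to $G$, and the coset of $N$ containing the lift does not depend on the lift. This coset is unchanged by a move \eqref{eq:move}, because $p$ lifts near $a(0)$. Hence $[f]\in N$.
\end{proof}

A diffeological vector space $V$ is \emph{tangent-stable} if $(x,y)\mapsto[x+ty]$ is an isomorphism $V\times V\to TV$. Plots of $V$ then have partial derivatives, which are again plots, and smooth linear maps commute with differentiation. We call $V$ \emph{stable} if it is tangent-stable and elastic. Convenient vector spaces are stable \cite[Section 4.1]{Miy25}.

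\begin{lemma}\label{lem:stable}
A diffeological vector space $V$ is stable if and only if
\begin{itemize}
\item[(V1)] the map $V^{k+1}\to S_kV$, $(x,x_1,\dots,x_k)\mapsto[x+\sum t_ix_i]$, is an isomorphism for all $k$, and
\item[(V2)] mixed partial derivatives of plots commute.
\end{itemize}
If $V$ is stable and $W\subseteq V$ is a differentially closed subspace, then $V/W$ is stable.
\end{lemma}

\begin{proof}
Either condition includes tangent-stability, so assume it. Then $T_kV\cong V^{k+1}$, and (E1) is (V1). We also have $T^2V\cong V^4$ by $\langle c\rangle\mapsto(c,\partial_tc,\partial_sc,\partial_s\partial_tc)(0)$. Testing on the surfaces $x+tx_1+sx_2+stx_3$ shows that a flip must exchange the two middle coordinates and fix the others. So (E2) is (V2). In these coordinates $\lambda(x,y)=(x,0,0,y)$, so (E3) holds, and the maps in (E4) are isomorphisms. Axiom (E5) follows because (V1) and (V2) pass to $V^{k+1}$.

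Two local lifts of a plot of $V/W$ differ by a plot of $W$, so their derivatives agree modulo $W$. Taking $1$-jets of lifts therefore gives a smooth left inverse to the map in (V1) for $V/W$. That map is onto because germs lift to $V$. This proves (V1), and (V2) is inherited from $V$.
\end{proof}

By (V1), directional derivatives in a stable space are linear in the direction, so the chain and Leibniz rules hold. In a convenient space we can also integrate, and plots with zero derivative are locally constant. If $\alpha=\sum\alpha_i\,du_i$ is a $1$-form on $\R^k$ with values in a convenient space, and $\alpha$ vanishes at $0$, we have Hadamard's formula
\begin{equation}\label{eq:hadamard}
\sum_iu_i\alpha_i(tu)=\sum_{i,j}u_iu_j\,h_{ij}(u,t),\qquad h_{ij}(u,t)=t\int_0^1(\partial_j\alpha_i)(stu)\,ds.
\end{equation}

\subsection{Maurer--Cartan structures}\label{sec:MC}

\begin{definition}
Let $G$ be a diffeological group, and let $\fk g$ be a stable vector space with a smooth Lie bracket. A $\fk g$-valued \emph{Maurer--Cartan structure} on $G$ consists of a smooth linear action $A$ of $G$ on $\fk g$, and a smooth $\fk g$-valued $1$-form $\delta p=\sum\delta_ip\,du_i$ on the domain of each plot $p$. We require that $\delta(p\circ a)=a^*\delta p$ for smooth maps $a$, and that
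\begin{itemize}
\item[(M1)] $\delta(pp')=A_{p'}^{-1}\delta p+\delta p'$;
\item[(M2)] $\partial_i(A_py)=A_p[\delta_ip,y]$ for all $y\in\fk g$;
\item[(M3)] $\delta p$ is \emph{flat}, meaning $\partial_i\delta_jp-\partial_j\delta_ip+[\delta_ip,\delta_jp]=0$.
\end{itemize}
The structure is \emph{full} if every plot $x$ of $\fk g$ is locally of the form $x(u)=\delta_tF(u,0)$, for a plot $F(u,t)$ with $F(u,0)=e$. It is \emph{faithful} if every $k$-germ $f$ with $f(0)=e$ and $\delta f(0)=0$ satisfies $[f]=[e]$ in $S_kG$.
\end{definition}

Constant plots have $\delta p=0$, so $\delta$ is left-invariant. By (M2) and the Leibniz rule, $\partial_i(A_p^{-1}y)=-[\delta_ip,A_p^{-1}y]$.

\begin{proposition}\label{prop:criterion}
If $G$ is elastic, then $\Lie(G)$ is stable, and $\Ad$ and the left logarithmic derivative form a full and faithful Maurer--Cartan structure. Conversely, suppose that $G$ has a full and faithful $\fk g$-valued Maurer--Cartan structure. Then $G$ is elastic, and $[\gamma]\mapsto\delta\gamma(0)$ is an isomorphism $\Lie(G)\to\fk g$ of diffeological Lie algebras.
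\end{proposition}

\begin{proof}
Let $G$ be elastic, and put $\fk g=T_eG$. Left translation gives $TG\cong G\times\fk g$, so $\fk g$ is a retract of $TG$ and is elastic. In $T^2G\cong TG\times T\fk g$, the map $\lambda$ sends $x\in\fk g$ to the class of $s\mapsto sx$. So (K) says that this is an isomorphism $\fk g\to T_0\fk g$, and $\fk g$ is tangent-stable.

The group law on $T_eG$ is the fiber addition, as one sees by restricting $\gamma(s)\gamma'(t)$ to the diagonal. This gives (M1), and (M2) is the formula for the bracket. Fullness follows from the description of the plots of $TG$, and with (M2) it shows that the bracket is smooth. Faithfulness follows from (E1).

For (M3), it suffices to treat a $2$-germ $f$ with $f(0)=e$. Write $f(s,t)=a(s)b(t)r(s,t)$, where $a=f(\cdot,0)$, $b=f(0,\cdot)$, and $r=e$ on both axes. By (K), $\langle r\rangle$ lies in the image of $\lambda$, so it is fixed by $\tau$. Hence $\partial_s\delta_tr=\partial_t\delta_sr$ at $0$. By (M1),
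\[
\delta_tf(s,0)=\delta b(0)+\delta_tr(s,0),\qquad \delta_sf(0,t)=\Ad_{b(t)}^{-1}\delta a(0)+\delta_sr(0,t).
\]
Differentiating these gives (M3) at $0$.

Conversely, take a full and faithful structure, and consider the smooth map
\[
S_kG\to G\times\fk g^k,\qquad [f]\mapsto\big(f(0),\delta_1f(0),\dots,\delta_kf(0)\big).
\]
If $[f]$ and $[f']$ have the same image, then $[f^{-1}f']=[e]$ by (M1) and faithfulness. So the map is injective. It is a subduction, because fullness provides local lifts of the form $g(u)F_1(u,t_1)\cdots F_k(u,t_k)$. It is therefore an isomorphism. This proves (E1), and gives $T_kG\cong G\times\fk g^k$.

It follows that $T^2G\cong G\times\fk g^3$ by $\langle f\rangle\mapsto(f,\delta_tf,\delta_sf,\partial_s\delta_tf)(0)$. Using (M3) for the first formula, we find
\[
\tau(g,x,y,z)=(g,y,x,z+[y,x]),\qquad\lambda(g,x)=(g,0,0,x).
\]
This proves (E2), (E3) and (K). The maps in (E4) are isomorphisms because $TT_kG\cong TG\times(T\fk g)^k$. The spaces in (E5) have the form $G\times\fk g^N$, and (E1) through (E4) pass to products by Lemma \ref{lem:exact}. Finally, (M1) identifies $\Ad$ with $A$, so (M2) identifies the brackets.
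\end{proof}

\section{Quotient groups}\label{sec:quotients}

We prove Theorem \ref{thm:I} in Subsection \ref{sec:quot}. In Subsection \ref{sec:left} we show that the Lie functor is not left exact.

\subsection{Elasticity of quotients}\label{sec:quot}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Suppose that $\fk h$ is differentially closed. Since $H$ is normal, $\Ad_g\fk h=\fk h$ for all $g\in G$. Differentiating in $g$ shows that $\fk h$ is an ideal. By Lemma \ref{lem:stable}, $\fk g/\fk h$ is stable, and its bracket is smooth. If $h\in H$ and $x=[\gamma]\in\fk g$, then $\Ad_hx-x$ is the velocity of the curve $\gamma(t)^{-1}h\gamma(t)h^{-1}$, which lies in $H$. So $\Ad$ descends to a smooth action of $G/H$ on $\fk g/\fk h$.

For a plot of $G/H$, choose local lifts $p$, and take $\delta p$ modulo $\fk h$. Two lifts differ by a plot $h$ of $H$, and $\delta(ph)=\Ad_h^{-1}\delta p+\delta h\equiv\delta p$ modulo $\fk h$. We thus obtain a Maurer--Cartan structure on $G/H$. It is full because plots of $\fk g/\fk h$ lift locally to $\fk g$.

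For faithfulness, lift the given germ to a germ $f$ in $G$ with $f(0)=e$. Each $\delta_if(0)$ lies in $\fk h$, so it is the velocity of a curve $\gamma_i$ in $H$ through $e$. The germ $f'=f\cdot\prod_i\gamma_i(t_i)^{-1}$ is another lift, and $\delta f'(0)=0$. So $[f']=[e]$ in $S_kG$, and the given germ is trivial in $S_k(G/H)$. By Proposition \ref{prop:criterion}, $G/H$ is elastic with Lie algebra $\fk g/\fk h$, and the projection $\pr\colon G\to G/H$ differentiates to the quotient map.

Conversely, suppose that $G/H$ is elastic. Let $c$ be a smooth curve in $\fk h$ with $c(0)=0$, and put $x=c'(0)$. The class of $c$ in $T\fk g\subseteq T^2G$ is $\lambda(x)$. The curve $T\pr\circ c$ is constantly zero, so
\[
\lambda(T\pr(x))=T^2\pr(\lambda(x))=\lambda(0).
\]
By (E3), $T\pr(x)=0$. By Lemma \ref{lem:exact}, $x\in\fk h$.
\end{proof}

In particular, most of the hypotheses of \cite[Theorem I]{Miy25} follow from the rest.

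\begin{corollary}
Let $H$ be an elastic normal subgroup of an elastic group $G$. If $T\iota$ is an induction, then $G/H$ is elastic, and $\Lie(G/H)\cong\Lie(G)/\Lie(H)$.
\end{corollary}

\begin{proof}
A smooth curve in $\fk h$ is a smooth curve in the stable space $\Lie(H)$, and the smooth linear map $T_e\iota$ commutes with differentiation. So $\fk h$ is differentially closed.
\end{proof}

\subsection{Failure of left exactness}\label{sec:left}

\begin{example}\label{ex:left}
We construct an elastic abelian group $G$ with $\Lie(G)=0$ that contains the standard real line as a subgroup $H$. The quotient is then elastic by Theorem \ref{thm:I}, and $\Lie(H)\to\Lie(G)$ is the map $\R\to0$.

Let $R_1$ and $R_2$ be the group $(\R,+)$ with the following diffeologies. A plot of $R_1$ is locally a finite sum $\sum b_i^{1/m}$, with $b_i$ smooth and $m$ odd. A plot of $R_2$ is locally a function $f$ for which there are smooth $a_1,\dots,a_n$ with $f(u)\in\{a_1(u),\dots,a_n(u)\}$ for all $u$.

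In both groups, every germ $f$ with $f(0)=0$ is trivial. In $R_1$, we may assume that all $b_i(0)=0$, after collecting the other terms into one smooth function $a=(a^m)^{1/m}$. Then $f$ is the plot $\sum x_i^{1/(3m)}$ composed with the map $(b_i^3)_i$, whose $1$-jet is zero. In $R_2$, put $F(u,r)=f(u)$ for $r\neq0$, and $F(u,0)=0$. Then $f=F(u,|u|^2)\sim F(u,0)=0$. By Proposition \ref{prop:criterion}, $G=R_1\times R_2$ is elastic with Lie algebra $0$.

Let $H$ be the diagonal. We must show that a plot $f$ of both $R_1$ and $R_2$ is smooth. By Boman's theorem \cite{Bom67}, we may assume that $f$ is a curve. Fix $t_0$. Each $b_i$ is either flat or of finite order at $t_0$, so $f(t_0+s^m)$ has an asymptotic power series as $s\to0$. Hence, if $a_i=f$ along a sequence of points $t\neq t_0$ tending to $t_0$, then $f-a_i=O(|t-t_0|^N)$ for all $N$. At least one index has this property; choose one and call it $i(t_0)$. Put $f_l(t)=a_{i(t)}^{(l)}(t)$, so that $f_0=f$. For $t$ near $t_0$, the index $i(t)$ also has the above property at $t_0$, so $a_{i(t)}$ and $a_{i(t_0)}$ have the same Taylor series there. Therefore
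\[
f_l(t)=f_l(t_0)+f_{l+1}(t_0)(t-t_0)+O(|t-t_0|^2).
\]
So $f_l'=f_{l+1}$ for all $l$, and $f$ is smooth.
\end{example}

\section{Subgroups of Fr\'echet-Lie groups}\label{sec:subgroups}

Fix a regular Fr\'echet-Lie group $G$ and a subgroup $H$. Let $\hb$ be the closure of the velocity space $\fk h$ in $\fk g$. It is invariant under $\Ad_H$, hence under $\ad\fk h$, so it is a closed subalgebra. In Subsection \ref{sec:approx} we approximate evolutions of $\hb$-valued curves by plots of $H$. In Subsection \ref{sec:select} we make the approximation exact along a closed set, and deduce Theorem \ref{thm:II}.

\subsection{Approximation by plots of the subgroup}\label{sec:approx}

Let $\cl E=C^\infty(\R^d\times\R,\fk g)$, a Fr\'echet space, with variables $(u,t)$. For $\xi\in\cl E$, let $E\xi$ be the unique smooth map to $G$ with $E\xi(u,0)=e$ and $\delta_tE\xi=\xi$. The product
\[
\xi*\eta=\delta_t(E\xi\cdot E\eta)
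\]
makes $\cl E$ a group with unit $0$, and it is computed separately for each $u$. By regularity and the exponential law, the group operations send smooth curves to smooth curves. They are therefore continuous, since $\cl E$ is metrizable \cite[3.12 and 4.11]{KM97}.

Let $\cl E_H\subseteq\cl E$ be the closed subspace of $\hb$-valued maps. For $O\subseteq\R^d$ open, say that $\xi$ is \emph{supported in} $O$ if it vanishes outside $L\times\R$ for some compact $L\subseteq O$. Let $\cl S(O)$ consist of those $\xi$ supported in $O$ for which $E\xi$ takes values in $H$. This is a subgroup of $\cl E$ contained in $\cl E_H$.

\begin{lemma}\label{lem:approx}
If $\xi\in\cl E_H$ is supported in $O$, then $\xi$ lies in the closure of $\cl S(O)$.
\end{lemma}

\begin{proof}
The space $C^\infty(\R^{d+1})\otimes\fk h$ is dense in $\cl E_H$ \cite[Chapter 44]{Tre67}. After multiplying by a cutoff in $u$, we may assume that $\xi=\sum_{i=1}^n\phi_i(u,t)x_i$, where $x_i\in\fk h$, and the $\phi_i$ vanish for $u$ outside a compact $L\subseteq O$. We write $E=E\xi$, and suppress the smooth parameter $u$.

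A \emph{scheme of order $k$} is a smooth map $\Gamma(s,t)$ with values in $H$, equal to $e$ when $u\notin L$, whose error
\[
R(s,t)=E(s)\,\Gamma(s,t)\,E(t)^{-1}
\]
has the form $(t-s)^kc(s,t)$ near the diagonal, with $c$ smooth, in a chart of $G$ centered at $e$. By Taylor's theorem, it is equivalent that $R(s,s+h)=O(h^k)$ for each fixed $u$ and $s$.

\emph{Step 1: there are schemes of every order.} Choose curves $\gamma_i\colon\R\to H$ through $e$ with velocities $x_i$. Then $\Gamma(s,t)=\prod_i\gamma_i\big((t-s)\phi_i(s)\big)$ has order $2$. Given $\Gamma$ of order $k\geq2$, put $h=(t-s)/(2^k-2)$, so that $s+2^kh=t+2h$, and define
\[
\Gamma'(s,t)=\Gamma(s,s+h)\,\Gamma(s+h,s+2h)\cdots\Gamma\big(s+(2^k-1)h,\,s+2^kh\big)\cdot\Gamma(t,t+2h)^{-1}.
\]
The factors $E$ telescope, so the error of $\Gamma'$ is the same product with $R$ in place of $\Gamma$. In the chart, multiplication agrees with addition to first order. The error is therefore
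\[
2^kh^kc(s,s)-(2h)^kc(s,s)+O(h^{k+1})=O(h^{k+1}),
\]
and $\Gamma'$ has order $k+1$.

\emph{Step 2: gluing.} Fix a scheme $\Gamma$ of order $k$, and a smooth $\beta\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For $N\geq1$ and $j\in\Z$, put $t_j=j/N$, and define $g_j\in H$ by $g_0=e$ and $g_{j+1}=g_j\Gamma(t_j,t_{j+1})$. For $t\in[t_j,t_{j+1}]$, set
\[
\rho(t)=t_j+\beta(Nt-j)/N,\qquad F_N(t)=g_j\,\Gamma(t_j,\rho(t))\,\Gamma(\rho(t),t).
\]
Near $t_j$, on both sides, $F_N(t)=g_j\Gamma(t_j,t)$. So $F_N$ is smooth, and $\xi_N=\delta_tF_N$ lies in $\cl S(O)$.

\emph{Step 3: the estimate.} Put $Q(a,b,c)=R(a,b)R(b,c)$. On $[t_j,t_{j+1}]$ we have $F_N(t)=g_jE(t_j)^{-1}Q(t_j,\rho(t),t)E(t)$. The first two factors do not depend on $t$, so
\[
\xi_N-\xi=\rho'(t)\,Z_b(t_j,\rho(t),t)+Z_c(t_j,\rho(t),t),\qquad Z_b=\Ad_{E(c)}^{-1}\delta_bQ,\quad Z_c=\Ad_{E(c)}^{-1}\delta_cQ.
\]
The smooth $\fk g$-valued maps $Z_b$ and $Z_c$ do not depend on $N$, and they vanish to order $k-1$ along $\{a=b=c\}$. We evaluate them within distance $O(1/N)$ of that set. There their derivatives of order $i\leq k-1$ are $O(N^{i-k+1})$, uniformly on compact sets, in each continuous seminorm. Also $\rho^{(l)}=O(N^{l-1})$ for $l\geq1$. By the chain rule, the derivatives of $\xi_N-\xi$ in $(u,t)$ of order at most $m\leq k-1$ are $O(N^{m-k+1})$.

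A basic neighborhood of $\xi$ in $\cl E$ constrains derivatives only up to some order $m$, on one compact set. With $k=m+2$ and $N$ large, it contains $\xi_N$.
\end{proof}

Maps supported in $\R^d$ are dense in $\cl E_H$. So $\cl E_H$ is the closure of $\cl S(\R^d)$, and in particular it is a subgroup of $\cl E$.

\subsection{Elasticity of arbitrary subgroups}\label{sec:select}

\begin{lemma}\label{lem:select}
Let $\xi\in\cl E_H$, and let $C\subseteq\R^d$ be closed. There is $\tilde\xi\in\cl E_H$ that agrees with $\xi$ to infinite order along $C\times\R$, such that $E\tilde\xi(u,t)\in H$ whenever $u\notin C$.
\end{lemma}

\begin{proof}
Put $\Omega=\R^d\setminus C$. Choose a locally finite open cover $(O_n)_{n\geq1}$ of $\Omega$, and smooth functions $\chi_n$ with compact support in $O_n$, such that the sets $L_n=\{\chi_n=1\}$ cover $\Omega$. Fix a complete metric on $\cl E$.

We construct $\zeta_n\in\cl S(\Omega)$ and $\omega_n\in\cl E_H$, with $\omega_n$ vanishing over $L_1\cup\dots\cup L_n$, and we put $\xi_n=\zeta_n*\omega_n$. Start with $\zeta_0=0$ and $\omega_0=\xi$. Define $\omega_n\in\cl E_H$ by
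\[
\omega_{n-1}=(\chi_n\omega_{n-1})*\omega_n.
\]
Then $\omega_n(u,\cdot)=0$ if $u\in L_n$ or if $\omega_{n-1}(u,\cdot)=0$. By Lemma \ref{lem:approx} and continuity of $*$, we can choose $\sigma_n\in\cl S(O_n)$ so close to $\chi_n\omega_{n-1}$ that $\zeta_{n-1}*\sigma_n*\omega_n$ lies within $2^{-n}$ of $\xi_{n-1}$. Put $\zeta_n=\zeta_{n-1}*\sigma_n$.

The sequence $\xi_n$ converges to some $\tilde\xi\in\cl E_H$. Each difference $\xi_n-\xi_{n-1}$ is supported in $O_n$. Hence all derivatives of $\tilde\xi$ and $\xi$ agree along $C\times\R$. Moreover, for $u\in\Omega$ and $n$ large, $\tilde\xi(u,\cdot)=\xi_n(u,\cdot)=\zeta_n(u,\cdot)$, whose evolution lies in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
The Maurer--Cartan structure of $G$ restricts to an $\hb$-valued one on $H$. We show that it is full and faithful.

Let $x\colon\R^n\to\hb$ be smooth. Apply Lemma \ref{lem:select} to $\xi((u,s),t)=s\,x(u)$ and $C=\{s=0\}$, and put $F(u,s)=E\tilde\xi((u,s),1)$. This smooth map lies in $H$ for $s\neq0$ and equals $e$ for $s=0$, so it is a plot of $H$. Along $s=0$ we have $\tilde\xi=0$, so (M3) gives $\partial_t\delta_sE\tilde\xi=\partial_s\tilde\xi=x(u)$ there. Hence $\delta_sF(u,0)=x(u)$. This proves fullness, and shows that $\fk h=\hb$.

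Let $f\colon\R^k\to H$ be a plot with $f(0)=e$ and $\delta f(0)=0$. Apply \eqref{eq:hadamard} to $\alpha=\delta f$. The resulting $h_{ij}$ take values in $\hb$. For $r\in\R^{k\times k}$, put
\[
\xi((u,r),t)=\sum r_{ij}h_{ij}(u,t),\qquad C=\{r=0\}\cup\{r_{ij}=u_iu_j\text{ for all }i,j\}.
\]
On the first part of $C$ we have $E\xi=e$, and on the second $E\xi=f(tu)$. So $F=E\tilde\xi(\cdot,1)$ takes values in $H$ both on and off $C$. It is a plot of $H$, and by \eqref{eq:move},
\[
f(u)=F(u,(u_iu_j))\sim F(u,0)=e.
\]
This proves faithfulness.

By Proposition \ref{prop:criterion}, $H$ is elastic with Lie algebra $\hb$. In the trivializations, $T^k\iota$ is the inclusion $H\times\hb^{\,2^k-1}\to G\times\fk g^{2^k-1}$, which is an induction. This proves (a).

Closed subspaces are differentially closed, so (b) follows from Theorem \ref{thm:I}. The quotient diffeology on $\fk g/\fk h$ is the usual diffeology of this Fr\'echet space. Indeed, $C^\infty(U,\fk g)\cong C^\infty(U)\,\widehat\otimes_\pi\,\fk g$, and this tensor product preserves surjections of Fr\'echet spaces \cite[Chapters 43, 44 and 50]{Tre67}.
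\end{proof}

The next example is modelled on the subspaces with non-closed Mackey adherence in \cite[Section 4]{KM97}.

\begin{example}\label{ex:nonelastic}
Let $V=\bigoplus_{n\geq0}V_n$ be the locally convex direct sum of Hilbert spaces with orthonormal bases $(e_{n,j})_{j\geq0}$. It is a regular convenient Lie group under addition. Put
\[
v_n=e_{0,0}+\tfrac1ne_{0,n},\qquad H=\operatorname{span}\{v_n+\tfrac1je_{n,j}\mid n,j\geq1\}.
\]
Theorem \ref{thm:II}, applied to the subgroup $H\cap(V_0\oplus V_n)$ of $V_0\oplus V_n$, shows that $v_n\in\fk h$. Applied to the span of the $v_n$ in $V_0$, it shows that $e_{0,0}$ is the velocity of a smooth curve in $\fk h$.

On the other hand, a smooth curve in $V$ lies locally in some $V_0\oplus\dots\oplus V_N$. If it lies in $H$, its $V_0$-component therefore lies locally in the span of $v_1,\dots,v_N$, which does not contain $e_{0,0}$. So $e_{0,0}\notin\fk h$, and by Theorem \ref{thm:I}, $V/H$ is not elastic.
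\end{example}

\section{Integrating Lie algebras}\label{sec:integration}

We prove both parts of Theorem \ref{thm:III} with one construction. In Subsection \ref{sec:paths} we build a path group with a full Maurer--Cartan structure. In Subsection \ref{sec:coarse} we add plots to make the structure faithful. Subsection \ref{sec:final} concludes the proof and gives two examples. Throughout, $\fk g$ is a convenient Lie algebra.

\subsection{The path group}\label{sec:paths}

\begin{definition}\label{def:flow}
An \emph{adjoint flow} for a smooth map $\xi\colon U\times\R\to\fk g$ is a family $B(u,t)$ of invertible linear maps of $\fk g$, such that $B(u,t)^{\pm1}y$ are smooth in $(u,t,y)$, and
\[
B(u,0)=1,\qquad\partial_t(By)=B[\xi,y]\quad\text{for all }y\in\fk g.
\]
We call $\fk g$ \emph{ad-regular} if every such $\xi$ has an adjoint flow.
\end{definition}

We record three consequences. First, let $\psi$ be a smooth homomorphism of convenient Lie algebras, and let $B$ and $B'$ be adjoint flows for $\xi$ and $\psi\xi$. Then $\partial_t(B'\psi B^{-1}y)=0$, so
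\begin{equation}\label{eq:intertwine}
\psi B=B'\psi.
\end{equation}
In particular, adjoint flows are unique, and we may write $B=B_\xi$. Second, $\partial_t(B[B^{-1}x,B^{-1}y])=0$ by the Jacobi identity, so $B$ consists of automorphisms. Third, for smooth $\zeta$, the problem
\begin{equation}\label{eq:ode}
\partial_t\eta=\zeta-[\xi,\eta],\qquad\eta|_{t=0}=0
\end{equation}
is equivalent to $B\eta=\int_0^tB\zeta$. It therefore has exactly one solution, which is smooth.

Now fix a connected elastic group $K$ with convenient Lie algebra $\fk k$, and a homomorphism $q\colon\fk g\to\fk k$ that is a subduction. Put $\fk n=\ker q$. By partitions of unity, every plot of $\fk k$ lifts globally along $q$. Until Subsection \ref{sec:final}, we assume:
\begin{itemize}
\item[(F)] A smooth map $\xi\colon U\times\R\to\fk g$ has an adjoint flow whenever $q\xi=\delta_t\gamma$ for some plot $\gamma$ of $K$.
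\end{itemize}
Give the set
\[
P=\{(\gamma,\xi)\in C^\infty(\R,K)\times C^\infty(\R,\fk g)\mid\gamma(0)=e,\ \delta_t\gamma=q\xi\}
\]
the functional diffeology and the product
\[
(\gamma,\xi)(\gamma',\xi')=(\gamma\gamma',\,B_{\xi'}^{-1}\xi+\xi').
\]
The product lies in $P$, because $qB_\xi=\Ad_\gamma q$ by \eqref{eq:intertwine}. Differentiation shows that the adjoint flow of $B_{\xi'}^{-1}\xi+\xi'$ is $B_\xi B_{\xi'}$, and associativity follows. The unit is $(e,0)$, and the inverse of $(\gamma,\xi)$ is $(\gamma^{-1},-B_\xi\xi)$. By (F), $P$ is a diffeological group. It has the smooth homomorphism $\pi(\gamma,\xi)=\gamma(1)$ to $K$, and the smooth action $A_{(\gamma,\xi)}=B_\xi(1)$ on $\fk g$.

For a plot $p=(\gamma,\xi)$ of $P$, let $\eta_i(u,t)$ solve \eqref{eq:ode} with $\zeta=\partial_i\xi$, and define
\[
\delta_ip(u)=\eta_i(u,1).
\]

\begin{lemma}\label{lem:path}
The pair $(A,\delta)$ is a full Maurer--Cartan structure on $P$. The map $\pi$ is a subduction, and $\delta(\pi p)=q\,\delta p$ for all plots $p$.
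\end{lemma}

\begin{proof}
The chain rule shows that $\delta$ is compatible with pullbacks. Write $B=B_\xi$, and differentiate operators pointwise on $\fk g$. We have
\[
\partial_t(\partial_iB\cdot B^{-1})=B\,\ad(\partial_i\xi)\,B^{-1}=\ad(B\partial_i\xi)=\partial_t\ad(B\eta_i).
\]
Integrating gives $\partial_iB=B\circ\ad\eta_i$, which at $t=1$ is (M2). For a second plot $(\gamma',\xi')$, it follows that
\[
BB'\,\partial_i(B'^{-1}\xi+\xi')=B\partial_i\xi+B[\xi,B'\eta_i']+BB'\partial_i\xi'=\partial_t(B\eta_i+BB'\eta_i').
\]
Integrating over $[0,1]$ gives (M1). By the Jacobi identity, $\partial_i\eta_j-\partial_j\eta_i+[\eta_i,\eta_j]$ solves \eqref{eq:ode} with $\zeta=0$. It therefore vanishes, which gives (M3). By (M3) in $K$, both $\delta_i\gamma$ and $q\eta_i$ solve the image of \eqref{eq:ode} under $q$. So they agree, and $\delta(\pi p)=q\,\delta p$.

For any plot $(\gamma,\xi)$ of $P$, define a new plot, with an extra parameter $s$, by
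\begin{equation}\label{eq:taut}
p(u,s)=\big(t\mapsto\gamma(u,st),\ t\mapsto s\,\xi(u,st)\big).
\end{equation}
The solution of \eqref{eq:ode} for the direction $s$ is $t\,\xi(u,st)$. So $p(u,0)=e$ and $\delta_sp=\xi(u,s)$. Now let $x$ be a plot of $\fk g$. Locally, fullness in $K$ gives a plot $\gamma\colon U\times\R\to K$ with $\gamma(u,0)=e$ and $\delta_t\gamma(u,0)=qx(u)$. Lift $\delta_t\gamma$ to $\xi$, and add the $\fk n$-valued term $x(u)-\xi(u,0)$. Then \eqref{eq:taut} has $\delta_sp(u,0)=x(u)$, which proves fullness.

Finally, let $f\colon\R^k\to K$ be a plot, and let $c$ be a smooth curve with $c(0)=e$ and $c(1)=f(0)$. Put $\gamma(u,t)=c(t)f(0)^{-1}f(tu)$, and lift $\delta_t\gamma$ to $\xi$. Then $(\gamma,\xi)$ lifts $f$ along $\pi$.
\end{proof}

\subsection{A coarser diffeology}\label{sec:coarse}

The tangent space of $P$ is too large. The classical remedy is to divide by the directions on which $\delta$ vanishes. We will instead allow non-smooth motion in those directions, which makes their tangent vectors zero.

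Call a continuous map $\phi$ between open subsets of Cartesian spaces \emph{generically smooth} if, for every smooth map $a$ into its domain, $\phi\circ a$ is smooth on a dense open set. These maps include the smooth ones, and are closed under composition and pairing. They also include the real cube root, because $a^{1/3}$ is smooth on the union of $\{a\neq0\}$ and the interior of $\{a=0\}$.

\begin{definition}
Let $W$ be a connected open subset of a Cartesian space. A plot $F\colon U\times W\to P$ is \emph{basic} if $\pi F$ and $\delta F$ are pulled back from $U$. We let $G$ be the group $P$, with plots those maps that locally have the form
\[
p(u)=F(u,\phi(u)),\qquad F\text{ basic},\quad\phi\colon U\to W\text{ generically smooth}.
\]
\end{definition}

This is a diffeology, and it contains that of $P$.

\begin{proposition}\label{prop:integrate}
Under assumption (F), $G$ is an elastic group with Lie algebra $\fk g$. The homomorphism $\pi\colon G\to K$ is a subduction, and $\Lie(\pi)=q$.
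\end{proposition}

\begin{proof}
If $F$ is basic, then $A_{F(u,w)}$ does not depend on $w$, by (M2) and the connectedness of $W$. By (M1), the plots $F(u,w)^{-1}$ and $F(u,w)F'(u,w')$ are basic whenever $F$ and $F'$ are. So $G$ is a diffeological group, and $A$ and $\pi$ are smooth on $G$. The map $\pi$ remains a subduction.

For $p(u)=F(u,\phi(u))$, define $\delta p$ to be the form $\alpha$ on $U$ that pulls back to $\delta F$. On a dense open set where $\phi$ is smooth, $p$ is a plot of $P$, and $\alpha$ is the form already assigned to it. By continuity, $\alpha$ depends only on $p$. Compatibility with pullbacks, the identities (M1) through (M3), and $\delta(\pi p)=q\,\delta p$ all hold because they hold for $F$. Fullness is inherited from $P$. By Proposition \ref{prop:criterion}, it remains to prove faithfulness.

Let $f$ be a $k$-germ in $G$ with $f(0)=e$ and $\delta f(0)=0$. Since $K$ is elastic, $[\pi f]=[e]$. The values $f(0)$ and $\delta f(0)$ depend only on $[f]$, so by Lemma \ref{lem:exact} we may assume that $\pi f=e$. Then $\alpha=\delta f$ is a flat $\fk n$-valued form, which we take to be defined on $\R^k$. Consider the plot of $P$ given by
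\[
\sigma(u)=\Big(e,\ t\mapsto\sum_iu_i\alpha_i(tu)\Big).
\]
The pullback of $\alpha$ along $(u,t)\mapsto tu$ is flat. This says that $\eta_i=t\alpha_i(tu)$ solves \eqref{eq:ode} for $\sigma$, so $\delta\sigma=\alpha$. We show that both $\sigma$ and $n=f\sigma^{-1}$ are trivial in $S_kG$.

The maps $h_{ij}$ in \eqref{eq:hadamard} take values in $\fk n$, so $\Sigma(u,r)=(e,\sum r_{ij}h_{ij}(u,\cdot))$ is a plot of $P$. Hence
\[
\sigma(u)=\Sigma(u,(u_iu_j))\sim\Sigma(u,0)=e.
\]

Next, $n(0)=e$ and $\pi n=e$, and $\delta n=0$ by (M1). Write $n(u)=F(u,\phi(u))$ on a ball $U$ about $0$, with $F$ basic. Then $\pi F=e$ and $\delta F=0$ on all of $U\times W$. So $(s,(u,w))\mapsto F(u,w)$ is basic over the variable $s$. Taking cube roots coordinatewise, we conclude that
\[
m(s)=F\big(s^{1/3},\phi(s^{1/3})\big)=n(s^{1/3})
\]
is a plot of $G$. Now $n(u)=m(u_1^3,\dots,u_k^3)$, and the cubing map has the same $1$-jet at $0$ as the zero map. So $n\sim m(0)=e$. Therefore $[f]=[n][\sigma]=[e]$.
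\end{proof}

\subsection{Lie's third theorem}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:III}]
(a) Suppose that $\fk g$ is the Lie algebra of a regular elastic group. Given $\xi$, choose $F$ with $F(u,0)=e$ and $\delta_tF=\xi$. By (M2), $\Ad_F$ is an adjoint flow for $\xi$.

Conversely, if $\fk g$ is ad-regular, then (F) holds with $K$ the trivial group. Proposition \ref{prop:integrate} gives an elastic group $G$ with Lie algebra $\fk g$, and \eqref{eq:taut} shows that $G$ is regular. As a diffeological space, $P$ is the convenient vector space $C^\infty(\R,\fk g)$. Every plot of $G$ is continuous for the D-topology of $P$, so $G$ and $P$ have the same D-topology. It is connected and Hausdorff.

Let $\psi$ be a smooth homomorphism of ad-regular Lie algebras. By \eqref{eq:intertwine}, the map $\xi\mapsto\psi\xi$ is a group homomorphism, and $\delta(\psi p)=\psi\,\delta p$. It therefore preserves basic plots, so it is smooth, and it differentiates to $\psi$. This gives functoriality. Banach-Lie algebras are ad-regular, because linear differential equations in the Banach algebra of bounded operators have global invertible solutions that depend smoothly on parameters.

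(b) By Proposition \ref{prop:integrate}, it suffices to check (F). Since $\fk n$ is central and $q$ is a subduction, there is a smooth bilinear map $b\colon\fk k\times\fk k\to\fk g$ with $[x,y]=b(qx,qy)$. Suppose that $q\xi=\delta_t\gamma$. After a left translation, $\gamma(u,0)=e$. Suppressing $u$, define
\[
C(t)y=y-\int_0^tb\big(\delta\gamma(s),\Ad_{\gamma(s)}^{-1}qy\big)\,ds.
\]
By (M2) in $K$, we have $qC=\Ad_\gamma^{-1}q$. Hence $\partial_t(Cy)=-[\xi,Cy]$. The map $C$ is the identity on $\fk n$ and covers an invertible map of $\fk k$, so it is invertible. To see that its inverse is smooth, take a plot $y$ of $\fk g$, and lift $\Ad_\gamma qy$ to a plot $y'$. Then $Cy'-y$ lies in $\fk n$, so $C^{-1}y=y'-(Cy'-y)$, which is a plot. Thus $C^{-1}$ is an adjoint flow for $\xi$.
\end{proof}

The obstruction in the next example is familiar for Lie groups; see \cite[Chapter VI]{Nee06}. It persists for all elastic groups, regular or not.

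\begin{example}\label{ex:frechet}
Let $V$ be the Fr\'echet space of rapidly decreasing sequences. Put $(Dy)_n=ny_n$, and let $\fk g=\R D\ltimes V$. Suppose that $\fk g$ is the Lie algebra of an elastic group. Take a curve $\gamma$ through $e$ with velocity $D$, and let $a(t)$ be the $D$-component of $\delta\gamma(t)$. The curve $y(t)=\Ad_{\gamma(t)}^{-1}(e^{-\sqrt n})_n$ solves $y'=-[\delta\gamma,y]$. Its $D$-component is therefore zero, and
\[
y_n(t)=\exp\Big(-\sqrt n-n\int_0^ta\Big).
\]
Since $a(0)=1$, this sequence is unbounded for small $t<0$. This is a contradiction.
\end{example}

We finish with a variant of the example of Douady and Lazard \cite{DL66}, in which the periods fill an interval. It shows that curves of zero velocity cannot be avoided in Theorem \ref{thm:III}(a).

\begin{example}\label{ex:periods}
Let $\fk u$ be the Lie algebra of the unitary group of an infinite-dimensional complex Hilbert space. Take the $\ell^1$-sum of copies of $\fk u$ indexed by $r\in[1,2]$. Let $\fk g$ be its quotient by the closed central ideal $\{(ia_r)_r\mid a_r\in\R,\ \sum ra_r=0\}$. This is a Banach-Lie algebra. The homomorphisms $\psi_r\colon\fk u\to\fk g$ given by the summands satisfy $\psi_r(2\pi i)=rz$, for a fixed $z\neq0$.

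Suppose that $G$ is a regular elastic group with Lie algebra $\fk g$, in which every curve with $\delta\gamma=0$ is constant. By (M1), a curve in $G$ is then determined by its initial point and its logarithmic derivative. Let $\varepsilon$ be the curve with $\varepsilon(0)=e$ and $\delta\varepsilon=z$. By Kuiper's theorem \cite{Kui65}, there is a smooth map $h$ from $\R^2$ to the unitary group with
\[
h(s,0)=h(s,1)=h(0,t)=1,\qquad h(1,t)=e^{2\pi it}.
\]
Fix $r$, put $\xi=\psi_r\delta_th$, and choose a plot $F$ of $G$ with $F(s,0)=e$ and $\delta_tF=\xi$. By (M3), both $\delta_sF$ and $\psi_r\delta_sh$ solve \eqref{eq:ode} with $\zeta=\partial_s\xi$, so they agree. Hence $F(s,1)$ is constant in $s$, and
\[
\varepsilon(r)=F(1,1)=F(0,1)=e.
\]
This holds for every $r\in[1,2]$, so $z=0$, a contradiction.
\end{example}

\end{document}
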